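# Well-posedness of the Boltzmann equation for general intermolecular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for the spatially inhomogeneous Boltzmann equation in three dimensions without angular cutoff. Large solutions in Sobolev spaces have so far been constructed for kernels modelled on inverse power laws. We prove local well-posedness for large smooth data, vacuum allowed, assuming only an upper bound on the momentum transfer. The collision kernel may be a measure, and the solution depends on it in a Lipschitz way. This covers every radial potential that is bounded below and whose force decays faster than the Coulomb force by some power, including the Lennard-Jones, Morse and Debye potentials. As consequences, we derive the Landau–Coulomb equation from the exact Debye scattering law with error $O(1/\log\Lambda)$, and we prove global stability of vacuum and of global Maxwellians of any mass. The proof combines time-dependent velocity weights with a cancellation estimate based on spherical means.

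**Contents.** 1 Introduction. 2 Preliminaries. 3 Collision Estimate. 4 Local Existence. 5 Global Existence. 6 Appendix.

## 1 Introduction

The Boltzmann equation governs a dilute gas whose molecules interact through a pair potential. For potentials of infinite range, its theory of smooth solutions has been built around inverse power laws. The potentials fitted to real gases fall outside that theory. Their kernels are not explicit and do not factorize, and an attractive well creates singularities at angles that move with the relative speed. We show that existence, uniqueness and stability require none of this structure.

**Model and Equation.** Let $\Omega=\mathbb T^3$ or $\mathbb R^3$. For $x\in\Omega$ and $v\in\mathbb R^3$ we consider
$$\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0\ge0,\tag{1.1}$$
where
$$Q(F,G)=\int_{\mathbb R^3}\int_{\mathbb S^2}B(|z|,\cos\theta)\big(F(v'_*)G(v')-F(v_*)G(v)\big)\,d\sigma\,dv_* .$$
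Here $z=v-v_*$, $\cos\theta=\sigma\cdot z/|z|$, and $v',v'_*=\frac12(v+v_*\pm|z|\sigma)$. After symmetrization, $B\geq0$ is supported in $\theta\le\pi/2$.

**Collision Kernel.** The momentum transfer is $m(r)=\int_{\mathbb S^2}\sin^2(\theta/2)B(r,\cos\theta)\,d\sigma$. Our only assumption, (1.5) below, is an averaged form of
$$m(r)\le C(r^{\gamma}+r^{\lambda}),\qquad -4<\gamma\le\lambda<2 .$$

For general kernels, global renormalized solutions were obtained by DiPerna and Lions [14] with cutoff. Without cutoff they were obtained, with a defect measure, by Alexandre and Villani [4]. These theories do not give uniqueness. Ukai [31] found local solutions for Gevrey data and mild angular singularities. The non-cutoff theory in Sobolev spaces, including the theory near equilibrium [17], concerns kernels of the type
$$B=|z|^\gamma\mathsf b(\cos\theta),\qquad \sin\theta\,\mathsf b(\cos\theta)\approx\theta^{-1-\varsigma},\quad0<\varsigma<2.\tag{1.2}$$
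Local existence for large data begins with [3], and was extended to all $-3<\gamma<0$ in [22, 23]. Chaturvedi [9] treated the Landau equation with hard potentials and listed the Boltzmann analogue as open. Li, Li and Xu [26] recently solved that problem on the torus for data whose density is bounded below. Screened potentials are usually replaced by product models, as in [6]. We know of no Sobolev well-posedness theorem for (1.1) with the exact Lennard-Jones or Debye kernel.

In the whole space, the stability of vacuum is due to Illner and Shinbrot [24] with cutoff, to Luk [28] and Chaturvedi [11] for the Landau equation, and to Chaturvedi [10] for (1.2) with $0<\gamma+\varsigma<2$. Global Maxwellians were treated in [7] for small mass and cutoff kernels, and by He and Li [19] for (1.2) with $-2<\gamma<0$.

The Landau approximation is known for renormalized solutions without a rate [5], for homogeneous solutions [16, 20], and near equilibrium [21]. For the linearized equation with exact scattering laws it was proved in [25].

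**Reformulation.** Put $r=|z|$, $s=\sin(\theta/2)\in[0,2^{-1/2}]$ and $c=\sqrt{1-s^2}$. The vectors $v-v'_*$ and $v'-v$ are orthogonal, with lengths $cr$ and $sr$. Let $(e,n)$ be a uniformly distributed orthonormal pair in $\mathbb R^3$. We write $\mathbb E$ for the average over $(e,n)$, and $\mathbb E_n$ for the average over $n$ with $e$ fixed. Set
$$u=srn,\qquad \tilde u=-s^2re+scrn,$$
$$Q_{r,s}(F,G)(v)=s^{-2}\,\mathbb E\big[F(v-cre)G(v+u)-F(v-re)G(v)\big].\tag{1.3}$$
Then $Q=Q_\mu:=\int Q_{r,s}\,d\mu$, where $\mu$ is the image of $s^2B\,d\sigma dz$ under $(z,\sigma)\mapsto(r,s)$. We split $Q_{r,s}(F,G)=G\,S_{r,s}F+J_{r,s}(F,G)$. By Taylor's formula and the symmetry $n\mapsto-n$,
$$\begin{aligned}S_{r,s}F&=s^{-2}\mathbb E[F(v-cre)-F(v-re)]=\frac r{1+c}\,\mathbb E\int_0^1\partial_eF\big(v-(1-\tau+\tau c)re\big)d\tau,\\ J_{r,s}(F,G)&=s^{-2}\mathbb E\,F(v-cre)[G(v+u)-G(v)]=r^2\,\mathbb E\,F(v-cre)\int_0^1(1-\tau)\partial_n^2G(v+\tau u)d\tau .\end{aligned}\tag{1.4}$$
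The right-hand sides also define these operators at $s=0$.

Fix $\lambda\in[1,2)$ and let $\bar r=\min(r,1)$. A *collision law* is a nonnegative Borel measure $\mu$ on $(0,\infty)\times[0,2^{-1/2}]$ such that
$$[\mu]:=\sup_{R\ge0}\ \langle R\rangle^{-2-\lambda}\int_{R\le r\le R+1}\bar r\,d\mu<\infty .\tag{1.5}$$
For a kernel $B$, the $r$-marginal of $\mu$ is $4\pi r^2m(r)dr$. The law $4\pi r^2m(r)dr\otimes\delta_{s=0}$ gives the Landau operator with matrix $\frac14m(|z|)(|z|^2I-z\otimes z)$. We compare laws by
$$d(\mu,\mu')=\sup\Big\{\int r\chi(r,s)\,d(\mu-\mu'):\ |\chi|+|\nabla\chi|\le\langle r\rangle^{-7}\Big\}.$$

**Notations.** We write $\langle v\rangle=(1+|v|^2)^{1/2}$. Fix an integer $N\ge12$ and numbers $a>0$ and $q\in(1+\lambda/2,2)$. Put
$$p=\lambda+2-q\in(1,q),\qquad\kappa=2^{q/2-1}<1,\qquad\omega=\bar r\langle r\rangle^{-6},\qquad W_b=e^{b\langle v\rangle^q}.$$
The norm and inner product of $L^2(\Omega\times\mathbb R^3)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We set
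$$\|F\|_{k,b}=\sum_{|\alpha|\le k}\|W_b\partial_{x,v}^\alpha F\|,\qquad|F|_{k,b}=\sum_{|\alpha|\le k}\|W_b\partial^\alpha_{x,v}F\|_{L^\infty},\qquad\|h\|_*=\|\langle v\rangle^{p/2}h\| .$$
The space with norm $\|\cdot\|_{k,b}$ is $H^k_b$. The class $\mathcal S^N_a(T)$ consists of the nonnegative functions that lie in $L^\infty(0,T;H^N_b)\cap C([0,T];H^{N-1}_b)$ for every $b<a$.

All weight exponents are positive. Constants in $\lesssim$ do not depend on $\mu$, $r$ or $s$, and are locally uniform in the weight exponents.

**Main results.**

**Theorem 1.1.** *For each $R\ge1$ there is $T=T(R,\lambda,q,a,N)>0$ such that, if $f_0\ge0$ and $\|f_0\|_{N,a}+[\mu]\le R$, then (1.1) with $Q=Q_\mu$ has a solution in $\mathcal S^N_a(T)$. On any time interval there is at most one solution in this class. If $f_0\in H^{N'}_a$ with $N'>N$, the solution belongs to $\mathcal S_a^{N'}$ on the same interval.*

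By Sobolev embedding and (1.4), these solutions are classical.

**Theorem 1.2.** *Let $0<T<\infty$, and let $f\in\mathcal S^N_a(T)$ be a solution with law $\mu$ and datum $f_0\in H^N_a$. For each $R$ there is $\varepsilon_0>0$ with the following property. If $\tilde f_0\ge0$, $\|\tilde f_0\|_{N,a}+[\tilde\mu]\le R$ and*
$$\varepsilon:=\|\tilde f_0-f_0\|_{0,a}+d(\tilde\mu,\mu)\le\varepsilon_0,$$
*then the solution $\tilde f$ with law $\tilde\mu$ and datum $\tilde f_0$ exists in $\mathcal S^N_a(T)$, and*
$$\sup_{t\le T}\|\tilde f-f\|_{k,b}\le C_b\,\varepsilon^{1-k/N},\qquad0\le k\le N,\quad b<a .$$

A *global Maxwellian* is a function $M_0(x-tv,v)$ that is a Maxwellian in $v$ for all $(t,x)$, where $M_0$ is an integrable Gaussian on $\mathbb R^6$. An example is $M_0=Ae^{-|x|^2-|v|^2}$ with any $A>0$. Let $f^\sharp(t,x,v)=f(t,x+tv,v)$. Let $|||\cdot|||_{k,b}$ be the norm $\|\cdot\|_{k,b}$ with $W_b(v)$ replaced by $W_b(v-x)$.

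**Theorem 1.3.** *Let $\Omega=\mathbb R^3$, and let $\mu$ be a collision law with*
$$\int_{r\le1}r^{-1}d\mu<\infty.\tag{1.6}$$
*Let $M_0$ be zero or define a global Maxwellian. For each $R$ there is $\varepsilon_0>0$ such that, if $f_0\ge0$, $|||f_0|||_{N,a}\le R$ and $\varepsilon:=|||f_0-M_0|||_{0,a}\le\varepsilon_0$, then (1.1) has a global classical solution $f\ge0$. For $0\le k\le N$ and $b<a$,*
$$\sup_{t\ge0}|||f^\sharp(t)-M_0|||_{k,b}\le C_b\,\varepsilon^{1-k/N},\qquad\sup_x\int f(t,x,v)\,dv\le C(1+t)^{-3},$$
*and $f^\sharp(t)$ converges in $|||\cdot|||_{N-1,b}$ as $t\to\infty$. The solution is unique among nonnegative solutions for which $f^\sharp$ is locally bounded in $|||\cdot|||_{N,b}$ and continuous in $|||\cdot|||_{N-1,b}$ for all $b<a$.*

Now consider molecules of unit mass, possibly with a hard core. Let their potential $\Phi\in C^2(0,\infty)$ be bounded below and satisfy
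$$\Phi(\infty)=0,\qquad|\Phi'(\rho)|\le C\rho^{-1-\ell}\quad(\rho\ge1).\tag{1.7}$$
We write $\mu^\Phi$ for the exact classical scattering law, defined in Section 6.

**Corollary 1.4.** *(i) Theorems 1.1 and 1.2 apply to $\mu^\Phi$ if $\ell>1$. Theorem 1.3 applies if $\ell>4/3$.*

*(ii) Let $f\in\mathcal S^N_a(T)$, with $f_0\in H^N_a$, solve the Landau–Coulomb equation with matrix $2\pi|z|^{-3}(|z|^2I-z\otimes z)$. Let $\Phi_\Lambda=\rho^{-1}e^{-\rho/\Lambda}$. For large $\Lambda$, the solution $f_\Lambda$ with law $\mu^{\Phi_\Lambda}/\log\Lambda$ and datum $f_0$ exists on $[0,T]$, and*
$$\sup_{t\le T}\|f_\Lambda-f\|_{0,b}\le C_b/\log\Lambda,\qquad b<a.$$

The condition $\ell>1$ cannot be lowered, since $m\equiv\infty$ for the Coulomb potential. For the kernels (1.2), Theorem 1.1 covers $-4<\gamma<2$ and Theorem 1.3 covers $-2<\gamma<2$, for all $\varsigma$. Global regularity for all data should not be expected in this generality: singular solutions exist, in other function spaces, for $\sqrt3<\gamma\le2$ [12]. Our data are more restricted than those of [22, 23, 26], which need only polynomial decay.

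The proof has three main points.

First, the cancellation lemma of [1, 4] requires regularity of $B$ in $|z|$. We observe that $S_{r,s}$ is bounded on $L^2(\mathbb R^3)$ uniformly in $(r,s)$, because spherical means gain one derivative in dimension three. Smoothing of a related kind was used by Lions [27] for the gain term.

Second, we have no coercivity in any fixed norm. Commutators are absorbed by the exact dissipation through Glaeser's inequality $|\nabla f|\lesssim\sqrt f$ [15], as in Oleinik's theory of degenerate equations [29]. We also commute with rotations, which reflect the anisotropy described in [2].

Third, a Povzner-type estimate (cf. [30]) reduces the loss of velocity weight to $\langle v\rangle^p$. A weight that decreases in time absorbs this loss, as in [3, 31]. Lower derivatives carry stronger weights, a device used in [9, 13, 18].

Section 2 contains the basic inequalities and Section 3 the estimates on $Q$. Theorems 1.1 and 1.2 are proved in Section 4, Theorem 1.3 in Section 5, and Corollary 1.4 in the Appendix.

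## 2 Preliminaries

On a unit cube in $v$, the weight $W_b$ varies by a factor at most $e^{C\langle v\rangle}$. The usual Sobolev and interpolation inequalities on the products of $\Omega$ with such cubes therefore give
$$|F|_{k,b}\lesssim\|F\|_{k+4,\bar b}\qquad(b<\bar b),\tag{2.1}$$
$$\|F\|_{k,b}\lesssim\|F\|_{0,b_0}^{1-k/N}\|F\|_{N,b_1}^{k/N}\qquad\big(b<(1-\tfrac kN)b_0+\tfrac kNb_1\big).\tag{2.2}$$

**Lemma 2.1.** *(i) If $v_1-v_2\perp v_1-w$ and $|v_1-v_2|\le|v_1-w|$, then $W_b(v_1)\le W_b(v_2)W_{\kappa b}(w)$.*

*(ii) For $b<\bar b$, $M\ge0$, $\tau\in[0,1]$ and $\tau'\in[c,1]$,*
$$\langle r\rangle^MW_b(v)\lesssim W_b(v-cre)W_{\bar b}(v+\tau u),\qquad\langle r\rangle^MW_b(v)\lesssim W_b(v-\tau're)W_{\bar b}(v).$$

*(iii) We have $\int\omega\,d\mu\lesssim[\mu]$ and $\int\bar r\langle r\rangle^{2-q}\,\mathbb Ee^{-|v-re|}\,d\mu\lesssim[\mu]\langle v\rangle^p$.*

*Proof.* (i) We may assume $v_2\ne w$. Apply Ptolemy's inequality in $\mathbb R^4$ to $(0,1)$, $(v_2,0)$, $(v_1,0)$, $(w,0)$. It gives $\langle v_1\rangle\le c_1\langle v_2\rangle+s_1\langle w\rangle$, where $c_1=|v_1-w|/|v_2-w|$ and $s_1=|v_1-v_2|/|v_2-w|\le2^{-1/2}$. For the conjugate exponent $q'>2$,
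$$c_1^{q'}+\kappa^{-q'/q}s_1^{q'}=c_1^{q'}+s_1^2(\sqrt2s_1)^{q'-2}\le c_1^2+s_1^2=1 .$$
Hölder's inequality yields $\langle v_1\rangle^q\le\langle v_2\rangle^q+\kappa\langle w\rangle^q$.

(ii) In each inequality the two points on the right are at distance at least $r/\sqrt2$. Hence $\langle r\rangle$ is bounded by a constant times the product of their brackets. Use (i) and the gaps $\bar b-b$ and $(1-\kappa)b$.

(iii) We have $\mathbb Ee^{-|v-re|}\lesssim\langle r\rangle^{-2}e^{-||v|-r|/2}$. Sum (1.5) over unit intervals in $r$. ∎

The next lemma replaces the cancellation lemma. We use Calderón's theorem [8]: if $\phi$ is Lipschitz on $\mathbb R^3$, then $\|[|D|,\phi]\|_{L^2\to L^2}\lesssim\|\nabla\phi\|_{L^\infty}$, where $|D|=(-\Delta_v)^{1/2}$.

**Lemma 2.2.** *For $s>0$, as operators on $L^2(\mathbb R^3)$,*
$$\|S_{r,s}\|\le2,\qquad\|[S_{r,s},\phi]\|\lesssim r\|\nabla\phi\|_{L^\infty}.$$

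*Proof.* Let $\operatorname{sinc}y=y^{-1}\sin y=\int_0^1\cos(\tau y)d\tau$, so that $y\operatorname{sinc}'y=\cos y-\operatorname{sinc}y$. The symbol of $S_{r,s}$ is
$$\widehat S(\xi)=\frac{\operatorname{sinc}(cr|\xi|)-\operatorname{sinc}(r|\xi|)}{s^2}=\frac1{s^2}\int_c^1\big(\operatorname{sinc}(\tau r|\xi|)-\cos(\tau r|\xi|)\big)\frac{d\tau}\tau .$$
Thus $S_{r,s}$ is an integral of the operators $\cos(t|D|)$, $0\le t\le r$, against a signed measure of total variation at most $-s^{-2}\log(1-s^2)\le2$. This proves the first bound. The second follows from Calderón's theorem and
$$[e^{it|D|},\phi]=i\int_0^te^{i(t-\tau)|D|}[|D|,\phi]e^{i\tau|D|}d\tau .\qquad∎$$

**Lemma 2.3.** *Let $b<\bar b$. Then*
$$\|J_{r,s}(F,G)\|_{0,b}\lesssim\omega\|F\|_{0,b}|G|_{2,\bar b},\tag{2.3}$$
$$\|G\,S_{r,s}F\|_{0,b}\lesssim\omega\min\big\{\|F\|_{1,b}|G|_{0,\bar b},\ |F|_{1,b}\|G\|_{0,\bar b}\big\},\tag{2.4}$$
$$\|G\,S_{r,s}F\|_{0,b}\lesssim\langle r\rangle^{-6}\|F\|_{0,b}|G|_{0,\bar b}\qquad(s>0),\tag{2.5}$$
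$$\|Q_\mu(F,G)\|_{0,b}\lesssim[\mu]\,\|F\|_{1,b}|G|_{2,\bar b},\tag{2.6}$$
$$\|(Q_\mu-Q_{\mu'})(F,F)\|_{0,b}\lesssim d(\mu,\mu')\|F\|_{2,b}|F|_{3,\bar b}.\tag{2.7}$$

*Proof.* By (1.4), $J_{r,s}(F,G)$ and $G\,S_{r,s}F$ are averages of products of translates. Lemma 2.1(ii) and Hölder's inequality give (2.3) and (2.4). Integrating in $\mu$ gives (2.6).

For (2.5), write $F=F_1+F_2$ with $F_1=F\mathbf 1_{|v|\ge r/2}$. Then $\|F_1\|\lesssim\langle r\rangle^{-6}\|F\|_{0,b}$. The function $S_{r,s}F_2$ is supported in $|v|\ge r/5$, where $W_b|G|\lesssim\langle r\rangle^{-6}|G|_{0,\bar b}$. Apply Lemma 2.2 to both parts.

For (2.7), let $\|h\|=1$ and $\chi(r,s)=r^{-1}(Q_{r,s}(F,F),W_bh)$. In (1.4), a derivative in $r$ or $s$ costs at most one more derivative of $F$ and a power of $\langle r\rangle$. Lemma 2.1(ii) gives $|\chi|+|\nabla\chi|\lesssim\langle r\rangle^{-7}\|F\|_{2,b}|F|_{3,\bar b}$, and (2.7) follows by duality. ∎

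**Lemma 2.4.** *Let $f\ge0$ and $K=|f|_{2,b}<\infty$. Then $\sqrt f$ is Lipschitz, and for every $M$,*
$$\sqrt f+|\nabla_{x,v}\sqrt f|\le C_M\sqrt K\,e^{-M\langle v\rangle}.$$

*Proof.* Since $q>1$, on the unit ball about $(x,v)$ we have $f+|\nabla^2f|\le L:=C_MKe^{-2M\langle v\rangle}$. At $(x,v)$, Taylor's formula gives $0\le f-t|\nabla f|+t^2L/2$ for $0\le t\le1$. If $f>0$ there, take $t=\sqrt{f/L}$ to get $|\nabla f|\le\frac32\sqrt{fL}$. At a zero of $f$ the gradient vanishes. Apply this bound to $\sqrt{f+\epsilon}$ and let $\epsilon\to0$. ∎

**Lemma 2.5.** *Let $W=W_b$ and $b_*>\kappa b$. There is $c_0>0$ such that, with $\vartheta=e^{-c_0s^2r^q}$,*
$$\alpha_1:=\mathbb E_n\frac{W(v+\tilde u)}{W(v)}\le\vartheta+Cs^2\omega\,W_{b_*}(v-re),\qquad\alpha_2:=\mathbb E_n\frac{W(v)}{W(v+u)}\le\vartheta+Cs^2\omega\,W_{b_*}(v-cre).$$

*Proof.* Let $w=v-re$ for $\alpha_1$ and $w=v-cre$ for $\alpha_2$. Let $L$ be the logarithm of the quotient being averaged, and let $\varphi(y)=b(1+y)^{q/2}$. Then
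$$L=\pm\big(\varphi(|v|^2+y_0+y_1)-\varphi(|v|^2)\big).$$
For $\alpha_1$ the sign is $+$, $y_0=-s^2(r^2+2r\,w\cdot e)$ and $y_1=2scr\,w\cdot n$. For $\alpha_2$ the sign is $-$, $y_0=s^2r^2$ and $y_1=2sr\,w\cdot n$.

Suppose first that $r\ge r_0$ and $|w|\le r^{(2-q)/4}$, with $r_0$ large. Then $|v|^2$, $|v|^2+y_0$ and $|v|^2+y_0+y_1$ lie in $[r^2/4,2r^2]$. On this interval $\varphi'\approx r^{q-2}$ and $|\varphi''|\lesssim r^{q-4}$. The mean value theorem in $y_0$ and Taylor's formula in $y_1$ give
$$L\le-2c_0s^2r^q+\zeta\cdot n+Cs^2r^{q-2}|w|^2,\qquad|\zeta|\lesssim sr^{q-1}|w|,$$
with $\zeta$ independent of $n$. Since $\mathbb E_ne^{\zeta\cdot n}=\mathbb E_n\cosh(\zeta\cdot n)\le e^{|\zeta|^2/2}$,
$$\log\alpha_i\le-2c_0s^2r^q+Cs^2r^{2q-2}|w|^2\le-c_0s^2r^q .$$

In the remaining case $\langle r\rangle\lesssim\langle w\rangle^{4/(2-q)}$. We have $|\nabla\log W|\lesssim\langle v\rangle$ and $|\nabla^2\log W|\lesssim1$. Also $|u|=|\tilde u|=sr$, $\mathbb E_nu=0$ and $|\mathbb E_n\tilde u|=s^2r$. Hence
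$$|\mathbb E_nL|+L^2+(1-\vartheta)\lesssim s^2\bar r\langle r\rangle^4\langle w\rangle^2\lesssim s^2\omega\langle w\rangle^{C}.$$
Lemma 2.1(i) gives $e^L\le W_{\kappa b}(w)$. We conclude from $e^L\le1+L+L^2\max(1,e^L)$. ∎

## 3 Collision Estimate

In this section $\mu$ is *truncated*, meaning that it has compact support in $\{r>0,\ s>0\}$. All integrals then converge absolutely, and the constants do not depend on the support.

We write $Q=Q_\mu$, $W=W_b$ and $\delta h=h(v+u)-h(v)$. Given $f\ge0$, put
$$\psi=\Big(f(v-cre)\frac{W(v)}{W(v+u)}\Big)^{1/2},\qquad D_{r,s}=\frac{\mathbb E\|\psi\,\delta h\|^2}{s^2},\qquad P_{r,s}=\frac{1-\vartheta}{s^2}\,\mathbb E\iint f(v-re)h^2\,dvdx,$$
$$\mathcal D(h)=\int(\bar rD_{r,s}+P_{r,s})\,d\mu .$$
The exchange of pre- and post-collisional velocities reads
$$\mathbb E\int\Psi(v-cre,v,v+u)\,dv=\mathbb E\int\Psi(v-re,v+\tilde u,v)\,dv .\tag{3.1}$$
To see this, translate $v$ by $u$ and note that $(ce+sn,\,se-cn)$ has the same law as $(e,n)$.

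**Lemma 3.1.** *Let $b_*>\kappa b$, $f\ge0$, $K=|f|_{2,b_*}$ and $h=Wg$. Then*
$$(Q(f,g),Wh)+\tfrac12\int(D_{r,s}+P_{r,s})\,d\mu\le C[\mu]K\|h\|_*^2 .$$

*Proof.* Insert $2h(v)h(v+u)=h(v)^2+h(v+u)^2-(\delta h)^2$ in (1.3), and apply (3.1) to the term containing $h(v+u)^2$. With $X=\sqrt{f(v-re)}$ and $Y=\sqrt{f(v-cre)}$, this gives
$$(Q_{r,s}(f,g),Wh)=-\frac12D_{r,s}+\frac1{2s^2}\iint h^2\,\mathbb E\big[\alpha_2Y^2+\alpha_1X^2-2X^2\big]dvdx .$$
By Lemma 2.5, the bracket is at most
$$(\vartheta Y^2-X^2)-(1-\vartheta)X^2+CKs^2\omega .$$
The middle term produces $-\frac12P_{r,s}$. For the first term, note that $1-c\le s^2$. If $r\le1$, it is at most $Y^2-X^2\lesssim Ks^2r\lesssim Ks^2\omega$. If $r\ge1$, Young's inequality and Lemma 2.4 give
$$\vartheta Y^2-X^2\le\frac\vartheta{1-\vartheta}(Y-X)^2\lesssim K\,\frac{s^4r^2e^{2s^2r}}{e^{c_0s^2r^q}-1}\,e^{-2|v-re|}\lesssim Ks^2r^{2-q}e^{-2|v-re|}.$$
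The last step uses $e^y-1\ge ye^{y/2}$ and $2s^2r-\frac12c_0s^2r^q\le C$. Lemma 2.1(iii) completes the proof. ∎

For the other half of the linearized operator, (2.5) lacks the factor $\bar r$. We recover it from the dissipation.

**Lemma 3.2.** *Let $\bar b>b$, $f\ge0$, $K=|f|_{2,\bar b}$ and $h=Wg$. Then*
$$(Q(f,g)+Q(g,f),Wh)+\tfrac12\mathcal D(h)\le C[\mu]K\|h\|_*^2 .$$

*Proof.* By Lemma 3.1, (2.3) and (2.5), it suffices to prove
$$(fS_{r,s}g,Wh)\le\tfrac12(1-r)D_{r,s}+CKr\|h\|^2\qquad(r\le1).\tag{3.2}$$
Let $k=\sqrt f\,h$. Commute $S_{r,s}$ first with $W^{-1}$ and then with $\sqrt f$. Since $Wf\le K$, Lemmas 2.2 and 2.4 give
$$(fS_{r,s}g,Wh)=(S_{r,s}k,k)+O(Kr\|h\|^2).$$

Put $A_n(\xi)=s^{-2}(1-\cos(u\cdot\xi))$ and $A=\mathbb EA_n=s^{-2}(1-\operatorname{sinc}(sr|\xi|))$. Then $A_n\lesssim A$. By the symmetry $n\mapsto-n$,
$$s^2(A-\widehat S)=\mathbb E\big[(1-\cos(cre\cdot\xi))(1-\cos(srn\cdot\xi))\big]\ge0 .$$
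Hence the multiplier $\Xi_n=A_n\max(\widehat S,0)/A$ satisfies $0\le\Xi_n\le\min(A_n,C)$ and $\mathbb E\,\Xi_n\ge\widehat S$. Set
$$U=\|\Xi_n^{1/2}(D_v)k\|,\qquad U_0=(\sqrt2s)^{-1}\|\psi\,\delta h\| .$$
Then $(S_{r,s}k,k)\le\mathbb EU^2$, $U\lesssim\sqrt K\|h\|$ and $\mathbb EU_0^2=\frac12D_{r,s}$.

For $r\le1$, the function $\log(W(v)/W(v+u))$ is $O(r\langle v\rangle)$ and has bounded gradient. Lemma 2.4 therefore gives $|\psi-\sqrt f|\lesssim\sqrt K\,r$ and $|\delta\psi|\lesssim\sqrt K\,sr$. Replace $k$ by $\psi h$ using $\Xi_n\le C$, and then use $\Xi_n\le A_n$:
$$U\le(\sqrt2s)^{-1}\|\delta(\psi h)\|+C\sqrt Kr\|h\|\le U_0+C\sqrt Kr\|h\| .$$
Multiplying by $U$, we get $U^2\le U_0^2+CKr\|h\|^2$. Finally,
$$U^2=(1-r)U^2+rU^2\le(1-r)U_0^2+CKr\|h\|^2,$$
which proves (3.2). ∎

Let $Z_1,\dots,Z_9$ be the components of $\nabla_x$, $\nabla_v$ and $v\times\nabla_v$. We write $|ZG|=\sum_i|Z_iG|$ and $|Z^2G|=\sum_{i,j}|Z_iZ_jG|$. Invariance of (1.3) under translations and rotations gives
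$$Z_iQ(F,G)=Q(Z_iF,G)+Q(F,Z_iG).\tag{3.3}$$

**Lemma 3.3.** *Let $\bar b>b$.*

*(i) We have*
$$|(Q(F,G),Wh)|\lesssim[\mu]\,|F|_{1,b}\big(\|W|Z^2G|\|_*+\|G\|_{1,\bar b}\big)\|h\|_* .$$

*(ii) If $f\ge0$, $K=|f|_{2,\bar b}$ and $F=Z_if$, then*
$$|(Q(F,G),Wh)|\lesssim\big([\mu]K\mathcal D(h)\big)^{1/2}\|W|ZG|\|_*+[\mu]K\big(\|W|ZG|\|_*+\|G\|_{0,\bar b}\big)\|h\|_* .$$

*Proof.* **Step 1. Reduction to small angles.** In (ii) we have $|F|_{1,b}\lesssim K$. In both parts, $G\,S_{r,s}F$ is controlled by (2.4). If $sr^2>1$, then $r>1$ and $s^{-2}\le r^4$, so Lemma 2.1(ii) gives $\|J_{r,s}(F,G)\|_{0,b}\lesssim\omega|F|_{0,b}\|G\|_{0,\bar b}$. It remains to estimate $J_{r,s}$ when $sr^2\le1$.

In this region $sr\le1$ and $s^2r^q\le1$. Let $w=v-re$, so that $|v-cre-w|\le1$. For $|y|\le sr$,
$$\Big|\log\frac{W(v+y)}{W(v)}\Big|\lesssim sr(\langle w\rangle+r)\lesssim\langle w\rangle .$$
Factors $e^{C\langle w\rangle}$ are absorbed by the decay of $F$ near $w$, so we may move $W$ freely among the points $v+y$. Moreover, if $y=y(r,s,e,n)$ and $|y|\le1$, then Lemma 2.1(iii) gives, for any function $H$,
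$$\int\bar r\langle r\rangle^{2-q}\,\mathbb E\iint e^{-|w|}H(v+y)^2\,dvdx\,d\mu\lesssim[\mu]\|H\|_*^2 .\tag{3.4}$$

**Step 2. Proof of (i).** Fix $\bar v=v+\tau u=w+re+\tau srn$ with $\tau\in[0,1]$. Then
$$rn=(e\times n)\times\bar v+\zeta,\qquad\zeta=\tau sre-(e\times n)\times w,\qquad|\zeta|\le2\langle w\rangle .$$
Freeze $\zeta$, and let $\mathcal Z=(e\times n)\cdot(v\times\nabla_v)+\zeta\cdot\nabla_v$. At the point $\bar v$ we have $\mathcal ZG=r\partial_nG$ and $\mathcal Z^2G=r^2\partial_n^2G-r\partial_eG$. Together with the trivial bounds for $r\le1$, this shows that at $\bar v$
$$r|\partial_nG|\lesssim\bar r\langle w\rangle|ZG|,\qquad r^2|\partial_n^2G|\lesssim\bar r\langle w\rangle^2\big(|Z^2G|+\langle\bar v\rangle|ZG|\big).\tag{3.5}$$
Insert the second bound in (1.4), and apply the Cauchy–Schwarz inequality and (3.4). Since $\|\langle v\rangle W|ZG|\|_*\lesssim\|G\|_{1,\bar b}$, we obtain (i).

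**Step 3. Proof of (ii).** Let $\phi=Wh$, and write
$$2\phi(v)=-\delta\phi+\phi(v)+\phi(v+u),\qquad\delta\phi=W(v+u)\,\delta h+h\,\delta W .$$
Applying (3.1) to the term containing $\phi(v+u)$, we find
$$2s^2(J_{r,s}(F,G),Wh)=\mathbb E\iint(E_1+E_2+E_3)\,dvdx,$$
where
$$\begin{aligned}E_1&=-F(v-cre)\,W(v+u)\,\delta G\,\delta h,\\E_2&=F(w)\big[W(v)\big(G(v+u)-G(v+\tilde u)\big)-\delta G\,\delta W\big]h,\\E_3&=\big(F(v-cre)-F(w)\big)\,\delta G\,\big(W(v)-\delta W\big)h .\end{aligned}$$
We use three bounds:

- $|u-\tilde u|\le2s^2r$.
- $|\delta W|\lesssim sr\,e^{C\langle w\rangle}W(v)$, because $W$ is radial and $|n\cdot\bar v|\le2\langle w\rangle$.
- $|F|\le C_M\sqrt{Kf}\,e^{-M\langle v\rangle}$ for every $M$, by Lemma 2.4.

Let $H$ be the sum of the averages of $W|ZG|$ over the segments $[v,v+u]$ and $[v+u,v+\tilde u]$. These bounds and (3.5) give
$$\begin{aligned}s^{-2}|E_1|&\lesssim\sqrt K\,\bar r\;s^{-1}\psi|\delta h|\;e^{-|w|}H,\\ s^{-2}|E_2|&\lesssim\sqrt K\,r\sqrt{f(w)}\,|h|\;e^{-|w|}H,\\ s^{-2}|E_3|&\lesssim K\bar r\,e^{-|w|}\langle v\rangle\big(|WG|(v)+|WG|(v+u)\big)|h| .\end{aligned}$$
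We integrate, using the Cauchy–Schwarz inequality and (3.4). The term $E_1$ is bounded by the first term in (ii). The term $E_3$, and $E_2$ for $r\le1$, are bounded by the second.

For $E_2$ with $r\ge1$, split $r=r^{q/2}\,r^{1-q/2}$. Since $s^2r^q\le1$, we have $r^q\lesssim s^{-2}(1-\vartheta)$. Thus $r^{q/2}\sqrt{f(w)}\,h$ is controlled by $P_{r,s}$, while $r^{1-q/2}e^{-|w|}H$ is controlled by (3.4). This again gives the first term in (ii). ∎

## 4 Local Existence

For use in Section 5, we let the law depend measurably on time. We assume
$$[\mu_t]\le\nu(t),\qquad\nu\ge1,\qquad V(t):=\int_0^t\nu\le\Theta\quad\text{on }[0,T].$$
Constants may depend on $\Theta$. We prove uniqueness and Theorem 1.2 in this setting, with both laws bounded by $\nu$ and with $d(\tilde\mu,\mu)$ replaced by $\int_0^Td(\tilde\mu_t,\mu_t)\,dt$.

A *regular solution* is a nonnegative solution in $C([0,T];H^{N+1}_{2a})$ for laws $\mu_t$ supported in one compact subset of $\{r>0,\ s>0\}$. The energy identities below are justified for such solutions.

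**Lemma 4.1.** *For such laws, every nonnegative datum in $C_c^\infty$ has a local regular solution. It can be continued as long as $\|f\|_{N-1,b}$ stays bounded for some $b>0$.*

*Proof.* Here constants may depend on the support of the laws. The function $Q_{\mu_t}(F,G)$ is an integral, of total variation $O(\nu)$, of products $F(v+y_1)G(v+y_2)$ with $y_1,y_2$ bounded. We have $W_{2a}(v)\lesssim W_{2a}(v+y_1)e^{C\langle v+y_2\rangle}$, and likewise with $y_1,y_2$ exchanged. After at most $N+1$ differentiations, one factor carries at most $N-5$ derivatives. By (2.1),
$$\|Q_{\mu_t}(F,G)\|_{N+1,2a}\le C\nu\big(\|F\|_{N-1,b}\|G\|_{N+1,2a}+\|G\|_{N-1,b}\|F\|_{N+1,2a}\big).$$
Free transport is a strongly continuous group on $H^{N+1}_{2a}$. Picard iteration and Gronwall's lemma give existence and continuation.

The gain term is bounded below by $-C\nu\|f\|_{L^\infty}\|f_-\|_{L^\infty}$, and the loss term is $f$ times a function of size $O(\nu)$. Integration along characteristics gives $\|f_-(t)\|_{L^\infty}\le C\int_0^t\nu\|f_-\|_{L^\infty}$, so $f\ge0$. ∎

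From now on, constants do not depend on the support of the laws.

**Lemma 4.2.** *Let $f$ be a regular solution with $\|f(0)\|_{N,a}\le R$ and $\sup_{t\le T}\|f\|_{N-1,\bar b}\le A$, where $\kappa a<\bar b<a$. For $b<\bar b$ and $b'<a$,*
$$\|f(t)\|_{N,b}+\|f(t)\|_{0,b'}\le C_0(1+R)\,e^{C(A)V(t)},\tag{4.1}$$
*where $C_0$ does not depend on $A$. Moreover, for every $b<a$,*
$$\sup_{t\le T}\|f\|_{N,b}\le C(b,\bar b,A,R).\tag{4.2}$$

*Proof.* **Step 1. Estimate with derivatives.** Let $\eta=(\bar b-b)/3$ and $W=W_{\beta(t)}$, where $\beta(t)=b+\eta(1-V(t)/\Theta)$. For each word $Z^I$ of length $|I|\le N$ in the fields $Z_i$, put $h_I=WZ^If$. Let $\mathcal E=\sum_I\|h_I\|^2$ and $\mathcal E_*=\sum_I\|h_I\|_*^2$. Then
$$\frac12\mathcal E'+\frac{\eta\nu}\Theta\sum_I\|\langle v\rangle^{q/2}h_I\|^2=\sum_I\big([v\cdot\nabla_x,Z^I]f+Z^IQ(f,f),\,Wh_I\big).$$
Each $[v\cdot\nabla_x,Z_i]$ is an $x$-derivative with coefficients affine in $v$, and the $Z_i$ preserve affine functions. So the commutators contribute at most $C\mathcal E_*$.

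With $b_1=b+2\eta$, the hypothesis and (2.1) give
$$\|Z^If\|_{k,b_1}\lesssim A\quad(|I|+k\le N-1),\qquad|Z^If|_{k,b_1}\lesssim A\quad(|I|+k\le N-5).$$
We apply Sections 2 and 3 with the exponents $\beta(t)<b_1$. For $|I|=0$ we use Lemma 3.1. For $|I|\ge1$ we expand $Z^IQ(f,f)$ by (3.3). By Lemma 3.2, the pair $Q(f,Z^If)+Q(Z^If,f)$ contributes at most
$$-\tfrac12\mathcal D(h_I)+C\nu A\,\mathcal E_* .$$
The remaining terms are $Q(Z^{I_1}f,Z^{I_2}f)$ with $|I_1|,|I_2|\ge1$ and $|I_1|+|I_2|\le N$.

- If $|I_1|=1$, Lemma 3.3(ii) gives the bound $\epsilon\,\mathcal D(h_I)+C_\epsilon\nu A(\mathcal E_*+A^2)$ for any $\epsilon>0$.
- If $2\le|I_1|\le6$, then $|I_1|+1\le N-5$ and $|I_2|\le N-2$. Lemma 3.3(i) gives $C\nu A(\mathcal E_*+A^2)$.
- If $7\le|I_1|\le N-1$, then $|I_2|+2\le N-5$, and (2.6) gives $C\nu A\,\mathcal E$.

Choose $\epsilon$ so small that the multiples of $\mathcal D(h_I)$ are absorbed. Since $p<q$,
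$$C(1+A)\langle v\rangle^p\le\eta\Theta^{-1}\langle v\rangle^q+C(A).\tag{4.3}$$
Hence $\mathcal E'\le C(A)\nu(1+\mathcal E)$. As $\mathcal E(0)\lesssim R^2$, this bounds the first term of (4.1).

**Step 2. Estimate without derivatives.** Take $\beta(t)=a-(a-b')V(t)/\Theta$ and $h=W_{\beta}f$. Lemma 3.1 applies with any $b_*\in(\kappa a,\bar b)$ and with $K\lesssim A$. The analogue of (4.3) gives $\frac d{dt}\|h\|^2\le C(A)\nu\|h\|^2$. This completes (4.1).

**Step 3. Recovery of the weight.** Let $b^*$ be the supremum of those $b<a$ for which a bound (4.2) holds. By (4.1), $b^*\ge\bar b$. By (2.2) and Step 2, $f$ is bounded in $H^{N-1}_b$ for all $b<b^*+(a-b^*)/N$. Step 1 then gives $b^*\ge b^*+(a-b^*)/N$. Therefore $b^*=a$. ∎

**Lemma 4.3.** *Let $f$ be a regular solution with law $\mu_t$, and let $f'\in\mathcal S^N_a(T)$ be a solution with any law $\mu'_t$. Suppose $b<\bar b<a$ and both solutions are bounded by $A$ in $H^{N-1}_{\bar b}$. Then*
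$$\sup_{t\le T}\|f-f'\|_{0,b}\le C(A)\Big(\|f(0)-f'(0)\|_{0,a}+\int_0^Td(\mu_t,\mu'_t)\,dt\Big).$$

*Proof.* Put $g=f-f'$ and $\bar f=\frac12(f+f')\ge0$. Then
$$\partial_tg+v\cdot\nabla_xg=Q_{\mu_t}(\bar f,g)+Q_{\mu_t}(g,\bar f)+(Q_{\mu_t}-Q_{\mu'_t})(f',f').$$
Let $h=W_{\beta(t)}g$, with $\beta$ as in Step 1 above. Lemma 3.2, (2.7) and (4.3) give
$$\frac d{dt}\|h\|^2\le C(A)\big(\nu\|h\|^2+d(\mu_t,\mu'_t)\|h\|\big).$$
Gronwall's lemma finishes the proof. ∎

*Proof of Theorems 1.1 and 1.2.* Fix $\kappa a<a_0<a_1<a_2<a$ with $a_1<a_2/N+(1-1/N)a_0$.

**Step 1. Approximation.** Given $f_0$ and $\mu_t$, choose nonnegative $f_{0,j}\in C_c^\infty$ converging to $f_0$ in $H^N_a$. For $j\ge2$, let $\mu^j_t$ be the image of $\mathbf 1_{1/j\le r\le j}\,\mu_t$ under $s\mapsto\max(s,1/j)$. Then $[\mu_t^j]\le\nu$ and
$$d(\mu^j_t,\mu_t)\lesssim\nu/j+\int_{r<1/j}r\,d\mu_t .$$
By dominated convergence this tends to $0$ in $L^1(0,T)$. Let $f_j$ be the corresponding regular solutions.

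Suppose that, for large $j$, the $f_j$ exist on $[0,T]$ and are uniformly bounded in $H^{N-1}_{a_1}$. By (4.2) they are bounded in $H^N_b$ for every $b<a$. By Lemma 4.3 and (2.2), they converge in $C([0,T];H^{N-1}_b)$ for every $b<a$. The limit lies in $\mathcal S^N_a(T)$, and it solves (1.1) by (2.6) and (2.7).

**Step 2. Existence.** Take $\nu=R$, $\Theta=1$ and $T\le1/R$. As long as $\|f_j\|_{N-1,a_1}\le A$, we may use (4.1) with $b=a_0$ and $b'=a_2$. Together with (2.2), this gives for large $j$
$$\|f_j(t)\|_{N-1,a_1}\le C_1(1+R)e^{C(A)Rt},$$
with $C_1\geq1$ independent of $A$. Choose $A=4C_1(1+R)$, and then $T$ with $e^{C(A)RT}\le2$. By continuity and Lemma 4.1, $f_j$ exists on $[0,T]$ with the bound $A$. Step 1 gives the solution.

**Step 3. Stability.** In the setting of Theorem 1.2, let $f_j$ be the approximations built from $\tilde f_0$ and $\tilde\mu$. Then
$$\varepsilon_j:=\|f_j(0)-f_0\|_{0,a}+\int_0^Td(\tilde\mu^j_t,\mu_t)\,dt$$
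satisfies $\limsup\varepsilon_j\le C\varepsilon$. Put $A=1+\sup_t\|f\|_{N-1,a_1}$. As long as $\|f_j\|_{N-1,a_1}\le A$, estimate (4.2), Lemma 4.3 and (2.2) give
$$\|f_j-f\|_{k,b}\le C_b\,\varepsilon_j^{1-k/N},\qquad0\le k\le N,\quad b<a.\tag{4.4}$$
At $t=0$ this holds by (2.2) alone. If $\varepsilon_0$ is small and $j$ is large, (4.4) implies $\|f_j\|_{N-1,a_1}\le A-\frac12$. Hence $f_j$ exists on $[0,T]$ and satisfies (4.4) there. Step 1 gives $\tilde f$ and the stated estimate.

**Step 4. Uniqueness and higher regularity.** Take $\varepsilon=0$ in Step 3. The same sequence $f_j$ converges to every solution in $\mathcal S^N_a(T)$, which proves uniqueness.

If $f_0\in H^{N+1}_a$, choose $f_{0,j}$ converging in that space. By Step 3, the $f_j$ are bounded on $[0,T]$ in $H^N_b$ for all $b<a$. Lemma 4.1 and Step 1 then apply with $N+1$ in place of $N$. Induction gives the claim for every $N'$. ∎

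## 5 Global Existence

We compress the time axis by a projective change of variables. A similar transformation was used by He and Li [19], where homogeneity of the kernel turns it into a scalar factor. Here it changes the law itself, which Section 4 allows.

*Proof of Theorem 1.3.* Put $L=1+t$, and define $g$ by
$$f(t,x,v)=g(\tau,y,w),\qquad\tau=t/L,\quad y=x/L,\quad w=Lv-x .$$
Then $\partial_t+v\cdot\nabla_x=L^{-2}(\partial_\tau+w\cdot\nabla_y)$ and $Q_{r,s}(f,f)(v)=Q_{Lr,s}(g,g)(w)$. So (1.1) for $t\ge0$ is equivalent to
$$\partial_\tau g+w\cdot\nabla_yg=Q_{\mu_\tau}(g,g)\quad(0\le\tau<1),\qquad\int\chi\,d\mu_\tau=L^2\int\chi(Lr,s)\,d\mu .\tag{5.1}$$

We estimate $[\mu_\tau]$. The part of $\mu$ in $r\le1$ contributes at most $CL^2\int_{r\le1}\langle Lr\rangle^{-3}d\mu$. The part in $r>1$ meets $\{R\le Lr\le R+1\}$ only if $R+1>L$. In that case $\langle R/L\rangle\lesssim\langle R\rangle/L$, so this part contributes at most $C[\mu]L^{-\lambda}$. Therefore
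$$[\mu_\tau]\le\nu(\tau):=1+C[\mu]+CL^2\int_{r\le1}\langle Lr\rangle^{-3}d\mu .$$
Since $L^2d\tau=dL$, condition (1.6) gives
$$\int_0^1\nu\,d\tau\lesssim1+[\mu]+\int_{r\le1}r^{-1}d\mu<\infty .$$

The function $M_0(x-tv,v)$ becomes $\mathcal M=M_0(y-\tau w,\,y+(1-\tau)w)$. It is zero or a Gaussian in $(y,w)$, uniformly nondegenerate for $\tau\in[0,1]$, so $\mathcal M\in\mathcal S^N_a(1)$. It solves (5.1), because every $Q_{r,s}$ vanishes on Maxwellians. The datum is $g_0(y,w)=f_0(y,y+w)$, and $\|g_0\|_{k,a}\approx|||f_0|||_{k,a}$.

The time-dependent form of Theorem 1.2 now gives a solution $g\in\mathcal S^N_a(1)$ with $\|g-\mathcal M\|_{k,b}\le C_b\,\varepsilon^{1-k/N}$. It is unique on every interval $[0,\tau_0]$. Finally,
$$f^\sharp(t,x,v)=g\big(\tau,\,x+\tau(v-x),\,v-x\big),\qquad\int f\,dv=L^{-3}\int g\,dw .$$
These identities give the stated bounds and the uniqueness. Convergence of $f^\sharp$ follows from the continuity of $g$ in $H^{N-1}_b$ at $\tau=1$. ∎

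## 6 Appendix

**Two-body scattering.** The relative position of two molecules satisfies $\ddot X=-2\nabla\Phi(|X|)$, with specular reflection at the core if there is one. Let $r$ be the incoming speed, $y$ the impact parameter, and $(\rho,\phi)$ polar coordinates for $X$. Then
$$\dot\rho^2=r^2(1-y^2/\rho^2)-4\Phi(\rho),\qquad\rho^2\dot\phi=ry .\tag{6.1}$$
Since $\Phi$ is bounded below, for $y>0$ the orbit approaches a turning point or hits the core. A turning point is degenerate only if $y^2$ is a critical value of $\rho^2(1-4\Phi/r^2)$. By Sard's lemma, the deviation angle $\theta(r,y)\in[0,\pi]$ is defined almost everywhere.

With $s=\min(\sin\frac\theta2,\cos\frac\theta2)$, the scattering law and its momentum transfer are
$$\int\chi\,d\mu^\Phi=8\pi^2\int_0^\infty\!\!\int_0^\infty\chi(r,s)\,s^2r^3y\,dy\,dr,\qquad m(r)=2\pi r\int_0^\infty s^2y\,dy .\tag{6.2}$$
No monotonicity of $y\mapsto\theta$ is needed.

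*Proof of Corollary 1.4(i).* Let $y\ge y_0:=C_*(1+r^{-2/\ell})$ with $C_*$ large. By (1.7), the expression for $\dot\rho^2$ is negative at $\rho=y/2$. So the orbit stays in $\rho>y/2$, outside the core. There
$$\frac{d^2}{dt^2}\rho^2=2r^2-8\Phi-4\rho\Phi'\ge r^2 .$$
With $t=0$ at closest approach, we get $\rho^2\ge y^2/4+r^2t^2/2$. The total change of relative velocity has length $2r\sin\frac\theta2$, so
$$2rs\le2\int|\Phi'(\rho)|\,dt\le Cr^{-1}y^{-\ell}.$$
For $\ell>1$ this gives
$$m(r)\le Cr\big(y_0^2+r^{-4}y_0^{2-2\ell}\big)\le C(r+r^{1-4/\ell}).$$
Thus (1.5) holds, and (1.6) holds if $\ell>4/3$. ∎

**The Debye potential.** For $\Phi=\Phi_\Lambda$ we have $\rho^2|\Phi'|=E(\rho/\Lambda)$, where $E(x)=(1+x)e^{-x}$. The function $E$ is decreasing, and $0\le1-E(x)\le\min(1,x^2)$.

*Proof of Corollary 1.4(ii).* Let $\epsilon=(r^2y)^{-1}$, and measure $\phi$ from the point of closest approach. Integrating the force along the symmetry axis of the orbit and using (6.1), we find
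$$\sin\frac\theta2=\epsilon\int_{|\phi|<(\pi-\theta)/2}E(\rho/\Lambda)\cos\phi\,d\phi .$$
Since $\rho\ge y$, this gives $s\le\sin\frac\theta2\le2\epsilon E(y/\Lambda)$.

Suppose $8r^{-2}\le y\le\Lambda$. For $\rho\ge2y$, (6.1) gives $|d\phi/d\rho|\le2y\rho^{-2}$. Hence $\int(1-E(\rho/\Lambda))\,d\phi\lesssim y/\Lambda$, and
$$s=2\epsilon\big(1+O(\epsilon^2+y/\Lambda)\big).$$
The ranges $y\le8r^{-2}$ and $y\ge\Lambda$ each contribute $O(r^{-4})$ to $\int s^2y\,dy$. So, for $\Lambda\ge2$ and $|\chi|+|\chi'|\le1$,
$$\int_0^\infty\chi(s)s^2y\,dy=4r^{-4}\big(\chi(0)\log_+(\Lambda r^2/8)+O(1)\big)=4r^{-4}\big(\chi(0)\log\Lambda+O(1+|\log r|)\big).$$

Let $\mu_L=32\pi^2r^{-1}dr\otimes\delta_{s=0}$. It has $m(r)=8\pi r^{-3}$, so it is the law of the stated Landau–Coulomb operator, and $[\mu_L]<\infty$. By (6.2),
$$[\mu^{\Phi_\Lambda}/\log\Lambda]\lesssim1,\qquad d(\mu^{\Phi_\Lambda}/\log\Lambda,\ \mu_L)\lesssim1/\log\Lambda .$$
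Theorem 1.2 completes the proof. ∎

## References

1. R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, *Arch. Ration. Mech. Anal.* 152 (2000).
2. R. Alexandre, F. Hérau, W.-X. Li, Global hypoelliptic and symbolic estimates for the linearized Boltzmann operator without angular cutoff, *J. Math. Pures Appl.* 126 (2019).
3. R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, Regularizing effect and local existence for the non-cutoff Boltzmann equation, *Arch. Ration. Mech. Anal.* 198 (2010).
4. R. Alexandre, C. Villani, On the Boltzmann equation for long-range interactions, *Comm. Pure Appl. Math.* 55 (2002).
5. R. Alexandre, C. Villani, On the Landau approximation in plasma physics, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 21 (2004).
6. J.-M. Barbaroux, D. Hundertmark, T. Ried, S. Vugalter, Strong smoothing for the non-cutoff homogeneous Boltzmann equation for Maxwellian molecules with Debye–Yukawa type interaction, arXiv:1512.05134.
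7. C. Bardos, I. Gamba, F. Golse, C. D. Levermore, Global solutions of the Boltzmann equation over $\mathbb R^D$ near global Maxwellians with small mass, *Comm. Math. Phys.* 346 (2016).
8. A. P. Calderón, Commutators of singular integral operators, *Proc. Natl. Acad. Sci. USA* 53 (1965).
9. S. Chaturvedi, Local existence for the Landau equation with hard potentials, arXiv:1910.11866.
10. S. Chaturvedi, Stability of vacuum for the Boltzmann equation with moderately soft potentials, arXiv:2005.12257.
11. S. Chaturvedi, Stability of vacuum for the Landau equation with hard potentials, arXiv:2001.07208.
12. J. Chen, M. P. Gualdani, S. Ji, W. Sun, J. Yang, Finite-time singularities in the non-cutoff Boltzmann equation with very hard potentials, arXiv:2612.22151.
13. D. Deng, Regularity of the Vlasov–Poisson–Boltzmann system without angular cutoff, arXiv preprint (2020).
14. R. DiPerna, P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, *Ann. of Math.* 130 (1989).
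15. G. Glaeser, Racine carrée d'une fonction différentiable, *Ann. Inst. Fourier* 13 (1963).
16. D. Godinho, Asymptotic of grazing collisions for the spatially homogeneous Boltzmann equation for soft and Coulomb potentials, arXiv:1212.4971.
17. P. Gressman, R. Strain, Global classical solutions of the Boltzmann equation without angular cut-off, *J. Amer. Math. Soc.* 24 (2011).
18. Y. Guo, The Vlasov–Poisson–Landau system in a periodic box, *J. Amer. Math. Soc.* 25 (2012).
19. L.-B. He, W.-W. Li, Global stability and scattering theory for non-cutoff Boltzmann equation with soft potentials in the whole space: weak collision regime, arXiv:2309.01496.
20. L.-B. He, X. Yang, Well-posedness and asymptotics of grazing collisions limit of Boltzmann equation with Coulomb interaction, *SIAM J. Math. Anal.* 46 (2014).
21. L.-B. He, Y.-L. Zhou, Boltzmann equation with cutoff Rutherford scattering cross section near Maxwellian, *Arch. Ration. Mech. Anal.* 242 (2021).
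22. C. Henderson, S. Snelson, A. Tarfulea, Local well-posedness of the Boltzmann equation with polynomially decaying initial data, *Kinet. Relat. Models* 13 (2020).
23. C. Henderson, W. Wang, Local well-posedness for the Boltzmann equation with very soft potential and polynomially decaying initial data, *SIAM J. Math. Anal.* 54 (2022).
24. R. Illner, M. Shinbrot, The Boltzmann equation: global existence for a rare gas in an infinite vacuum, *Comm. Math. Phys.* 95 (1984).
25. C. Le Bihan, R. Winter, The grazing collisions limit from the linearized Boltzmann equation to the Landau equation for short-range potentials, arXiv:2208.14918.
26. H.-G. Li, W.-X. Li, C.-J. Xu, Local well-posedness for the Boltzmann equation with hard potentials, arXiv:2602.19148.
27. P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, *J. Math. Kyoto Univ.* 34 (1994).
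28. J. Luk, Stability of vacuum for the Landau equation with moderately soft potentials, arXiv:1807.07551.
29. O. A. Oleinik, Alcuni risultati sulle equazioni lineari e quasi lineari ellittico-paraboliche a derivate parziali del secondo ordine, *Atti Accad. Naz. Lincei Rend.* 40 (1966).
30. A. Ya. Povzner, On the Boltzmann equation in the kinetic theory of gases, *Mat. Sb.* 58 (1962).
31. S. Ukai, Local solutions in Gevrey classes to the nonlinear Boltzmann equation without cutoff, *Japan J. Appl. Math.* 1 (1984).
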